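\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fm}{\mathfrak m}
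\newcommand{\sw}{\mathsf w}
\newcommand{\rp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\allowdisplaybreaks[2]
\title[Blow-up for the conformal Einstein-Dirac system]
{Bounded-energy blow-up for the conformal Einstein-Dirac system with smooth metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $m\geq4$ we construct a smooth, not conformally flat metric on $S^m$ for which the conformal Einstein-Dirac system, with constant coupling, has a blowing-up sequence of solutions with positive scalar component and bounded energy. The range of dimensions is optimal. For the spinorial Yamabe equation we obtain smooth examples for every $m\geq6$; they were previously known for $m\geq20$. The solutions concentrate along unit eigenspinors for the second positive Dirac eigenvalue of the round sphere, whose energy responds linearly to the Weyl tensor.
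\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected spin manifold of dimension $m\geq3$ with positive Yamabe constant. Write $D_g$ for the Dirac operator, $L_g=-\Delta_g+\frac{m-2}{4(m-1)}\Scal_g$ for the Yamabe operator, and $\rp{\cdot}{\cdot}$ for the real inner product of spinors. The conformal Einstein-Dirac system is
\begin{equation}\label{ED}
 \left\{\begin{aligned}
 &L_gv=\frac1{m-2}v^{(4-m)/(m-2)}|\psi|^2,\\
 &D_g\psi=v^{2/(m-2)}\psi,
 \end{aligned}\right.\qquad v>0.
\end{equation}
Its solutions are the critical points of
\[
 E_g(v,\psi)=\frac12\int_M\big(vL_gv+\rp{D_g\psi}\psi-v^{2/(m-2)}|\psi|^2\big)\,d\mathrm{vol}_g,
\]
and they satisfy $E_g=\frac12\int vL_gv$. In terms of $\widetilde g=v^{4/(m-2)}g$ and $\widetilde\psi=v^{-(m-1)/(m-2)}\psi$, the system reads
\begin{equation}\label{geom}
 D_{\widetilde g}\widetilde\psi=\widetilde\psi,\qquad
 \Scal_{\widetilde g}=\frac{4(m-1)}{(m-2)^2}|\widetilde\psi|^2 .
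\end{equation}
On the unit sphere $(S^m,g_0)$, of volume $\omega_m$, Killing spinors and their conformal images give the standard bubbles. Their energy is $E_m=2^{-m-1}m^{m-1}(m-2)\omega_m$.

Maalaoui and Martino described the Palais-Smale sequences of $E_g$ in dimension three \cite{MM19} and found ground states in dimension four \cite{MM26}. The ground state bubbles in dimension three were classified in \cite{BoM}. Perturbations of the coupling coefficient on the round sphere were studied in \cite{GMM} for $m=3$, and by K.~Xu, T.~Xu and M.~Yang \cite{XXY} for all $m\geq3$. The last paper constructs a nonconstant $C^2$ coefficient for which solutions of bounded energy blow up.

This raises the analogue of Schoen's compactness question. Can solutions of bounded energy blow up for the geometric system \eqref{ED} itself, when $g$ is smooth and not conformally round? For the Yamabe equation, compactness holds for $m\leq24$ \cite{KMS} and fails for $m\geq25$ \cite{Br,BrM}. For the spinorial Yamabe equation
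\begin{equation}\label{SY}
 D_g\psi=|\psi|^{2/(m-1)}\psi,
\end{equation}
Isobe, Sire and Xu \cite{ISX} gave examples of finite regularity. Wei and Xu \cite{WX} recently gave smooth examples with bounded energy for $m\geq20$, and showed that $20$ is optimal within a class of concentration along a standard bubble. Blow-up analysis for critical Dirac equations on round spheres is carried out in \cite{LT}. An energy bound belongs to the question: the unit eigenspinors on $S^1\times S^3$ used in \cite{WX} give solutions of \eqref{ED} with arbitrarily large constant $v$.

We show that compactness for \eqref{ED} fails from dimension four on.

\begin{theorem}[Noncompactness for a fixed smooth metric]\label{main}
For every $m\geq4$ there is a smooth metric $g$ on $S^m$, not conformally flat and arbitrarily $C^2$-close to $g_0$, for which \eqref{ED} has smooth solutions $(v_i,\psi_i)$ with $|\psi_i|>0$ and
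\[
 \max v_i\to\infty,\qquad\max|\psi_i|\to\infty,\qquad
 E_g(v_i,\psi_i)\to\Big(1+\frac2m\Big)^{m-2}E_m .
\]
For $m\geq5$, one can take $g$ arbitrarily $C^\infty$-close to $g_0$, and the energies strictly larger than their limit.
\end{theorem}

The same bubbles lower the dimension in \cite{WX} from $20$ to $6$.

\begin{theorem}[The spinorial Yamabe equation]\label{mainSY}
For every $m\geq6$ there is a smooth metric $g$ on $S^m$, not conformally flat and arbitrarily $C^\infty$-close to $g_0$, for which \eqref{SY} has smooth nowhere vanishing solutions $\psi_i$ with
\[
 \max|\psi_i|\to\infty,\qquad
 \int_{S^m}|\psi_i|^{2m/(m-1)}\,d\mathrm{vol}_g\to\Big(\frac m2+1\Big)^m\omega_m .
\]
\end{theorem}

This is consistent with the optimality statement of \cite{WX}, because our bubbles are not standard. We do not decide the cases $m\leq5$ for \eqref{SY}. For \eqref{ED}, the following complement shows that Theorem~\ref{main} is optimal. Its proof adapts the method of Schoen \cite{Sch} and Li and Zhu \cite{LZ}.

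\begin{proposition}\label{compact}
Suppose that $m=3$ or that $g$ is locally conformally flat, and that $(M,g)$ is not conformally diffeomorphic to $(S^m,g_0)$. Then every set of solutions of \eqref{ED} with bounded energy is bounded in $L^\infty$.
\end{proposition}

The mechanism is as follows. The trace-free stress tensor of a standard bubble vanishes, so its energy is quadratic in a perturbation of the metric. This is the origin of the high dimensions quoted above. We use instead eigenspinors of constant length with eigenvalue $\frac m2+1$. Their stress tensor is given by an algebraic Weyl tensor. At scale $\la$, the energy of such a bubble contains a term of order $\la^2$ which is linear in the Weyl curvature of $g$. For $m\geq5$ an arbitrarily small curvature balances the mass term, of order $\la^{m-2}$. For $m=4$ the two orders coincide, and we tune the metric so that the two coefficients agree to higher and higher order.

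Several ingredients come from earlier work. Particular eigenspinors of this kind are known on $S^3$ and $S^7$ \cite{MS,AF}. A linear pairing between the Weyl tensor and a nonradial bubble appears in the necessary conditions of Premoselli and Robert \cite{PR} for sign-changing scalar blow-up. Superposing infinitely many localized perturbations is the strategy of \cite{BM01,Br}, and the polynomial perturbations are modeled on \cite{Br}. As in \cite{XXY}, we handle the negative power of $v$ by working in a norm that preserves positivity.

We use the positive mass theorem for spin manifolds in the following form \cite{LP,AH}. Suppose that $g$ is flat near $x_0$, or that $m=3$ and $g$ has conformal normal coordinates at $x_0$. Then the normalized Green function of $L_g$ is $r^{2-m}+A+O(r)$, the remainder has bounded gradient, and $A>0$ unless $(M,g)$ is conformally round.

Section~\ref{sec:family} studies the new family of bubbles. Section~\ref{sec:reduction} gives a reduction that is uniform in the scale. Section~\ref{sec:high} proves Theorem~\ref{main} for $m\geq5$ and Theorem~\ref{mainSY}, and Section~\ref{sec:four} treats $m=4$. Proposition~\ref{compact} is proved in Section~\ref{sec:compact}.

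\section{An excited family and its normal nondegeneracy}\label{sec:family}

\subsection{A common functional}
We treat both equations at once. Put
\begin{align*}
 \text{(ED)}\qquad&m\geq4,&&\mathsf L_g=L_g,&&\nu=\tfrac{m-2}2,&&\ell=\tfrac{m(m-2)}4,\\
 \text{(SY)}\qquad&m\geq6,&&\mathsf L_g=\Id,&&\nu=\tfrac m2,&&\ell=1,
\end{align*}
and let $a=1/\nu$, $\kappa=\frac m2+1$, $b=2\ell\nu/\kappa$. The functional
\begin{equation}\label{functional}
 \cE_g(u,\phi)=\frac12\int\big(u\,\mathsf L_gu+b\rp{D_g\phi}\phi-b\kappa u^a|\phi|^2\big)\,d\mathrm{vol}_g,\qquad u>0,
\end{equation}
is invariant under $(g,u,\phi)\mapsto(f^2g,f^{-\nu}u,f^{-(m-1)/2}\phi)$. Its critical points satisfy
\[
 \mathsf L_gu=\ell u^{a-1}|\phi|^2,\qquad D_g\phi=\kappa u^a\phi .
\]
In case (ED), $(v,\psi)=\kappa^\nu(u,\sqrt b\,\phi)$ then solves \eqref{ED}, and $E_g=\kappa^{m-2}\cE_g$. In case (SY), $\psi=\kappa^{(m-1)/2}\phi$ solves \eqref{SY}, and $\int|\psi|^{2m/(m-1)}=2\kappa^m\cE_g$. The limits in both theorems correspond to the value $c_*=\ell\omega_m/2$ of $\cE_g$.

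\subsection{Unit eigenspinors and the second variation}
Let $e_1,\dots,e_m,e_{m+1}=e_0$ be the standard basis of $\R^{m+1}$. Capital indices run over all basis vectors, and $i,j,k,l$ over the first $m$. Let $\Sigma$ be the spin module of $\R^{m+1}$ if $m$ is even, and a half-spin module if $m$ is odd. The spinor bundle of $S^m$ is $S^m\times\Sigma$. At $x\in S^m$, its Clifford multiplication and connection are
\[
 X\bullet\psi=xX\psi,\qquad\nabla_X\psi=\partial_X\psi-\tfrac12X\bullet\psi .
\]
Let $\cH_j$ be the real spherical harmonics of degree $j$. For $\psi$ homogeneous of degree $j$ one has $D\psi=(\frac m2+j)\psi+x\sum_Ae_A\partial_A\psi$. By the Fischer decomposition, $D$ preserves $\cH_j\otimes\Sigma$, with eigenvalues $\frac m2+j$ and, if $j\geq1$, $1-\frac m2-j$. In particular
\[
 \cM:=\ker(D-\kappa)=\Big\{\ga(x)=\sum_Ax_A\ga_A:\ \sum_Ae_A\ga_A=0\Big\}.
\]
Set
\[
 \cV=\{\ga\in\cM:|\ga|\equiv1\}=\{\ga\in\cM:\rp{\ga_A}{\ga_B}=\delta_{AB}\},\qquad\cK=\cH_1\oplus\cM .
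\]
The set $\cV$ is compact and $\mathrm{Spin}(m+1)$-invariant, and it is nonempty by Lemma~\ref{maxima} below. It need not be a manifold. For $\ga\in\cV$, the pair $(1,\ga)$ is a critical point of $\cE_{g_0}$, with Hessian
\begin{equation}\label{hessian}
 \int_{S^m}s\big(\mathsf L-\ell(a-1)\big)s+b\rp{(D-\kappa)\eta}\eta-4\ell s\rp\ga\eta .
\end{equation}
Extend $(D-\kappa)^{-1}$ by zero on $\cM$. The stationary value of \eqref{hessian} over $\eta\perp\cM$ is
\[
 \cQ(s)=\int s\big(\mathsf L-\ell(a-1)\big)s-2\ell a\kappa\,\mathcal R(s),\qquad
 \mathcal R(s)=\int\rp{s\ga}{(D-\kappa)^{-1}(s\ga)} .
\]

\begin{proposition}\label{nondeg}
For $\ga\in\cV$, the form $\cQ$ is uniformly positive on $\cH_1^\perp$. Consequently \eqref{hessian} is nondegenerate on $\cK^\perp$.
\end{proposition}

\begin{proof}
Let $\Pi_j$ be the projection onto degree $j$. Then $(D-\kappa)^{-1}\leq\sum_{j\geq2}(j-1)^{-1}\Pi_j$. Since the $\ga_A$ are orthonormal,
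\[
 \mathcal R(s)\leq\sum_{j\geq2}\frac1{j-1}\sum_A\|\Pi_j(x_As)\|_2^2 .
\]
The right side is $O(m+1)$-invariant, so it equals $\sum_nr_n\|\Pi_ns\|_2^2$ for some numbers $r_n$. For $s\in\cH_n$, the function $x_As$ has components of degrees $n\pm1$ only. Hence $r_0=0$, and $r_n\leq\frac12$ for $n=2$ and $n\geq4$. For $s\in\cH_3$ we have $\Pi_2(x_As)=\partial_As/(m+5)$ and $\sum_A\|\partial_As\|_2^2=3(m+5)\|s\|_2^2$. This gives $r_3=\frac13+\frac2{m+5}\leq\frac59$. Therefore
\[
 \mathcal R(s)\leq\tfrac59\|s-\Pi_0s\|_2^2\qquad(s\perp\cH_1).
\]
In case (ED), $\cQ(s)=\|\nabla s\|_2^2+\frac{m(m-3)}2\|s\|_2^2-\frac{m(m+2)}2\mathcal R(s)$, and $-\Delta\geq2(m+1)$ in degrees at least two. In case (SY), $\frac m2\cQ(s)=(m-1)\|s\|_2^2-(m+2)\mathcal R(s)$, and $\frac{m-1}{m+2}\geq\frac58$. Both forms are uniformly positive. A null vector $(s,\eta)\in\cK^\perp$ of \eqref{hessian} satisfies $\eta=\frac{2\ell}b(D-\kappa)^{-1}(s\ga)$ and $\cQ(s)=0$, so it vanishes.
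\end{proof}

\subsection{The Weyl tensor of an eigenspinor}
For an integrable trace-free symmetric endomorphism $h$ of $TS^m$ and $\ga\in\cM$, define
\[
 \cT(h,\ga)=-\frac b4\int_{S^m}\sum_i\rp{X_i\bullet\nabla_{hX_i}\ga}\ga ,
\]
where $(X_i)$ is an orthonormal frame. This will be the first-order change of the energy. For $\ga\in\cV$, consider the bilinear form on $\Lambda^2\R^{m+1}$ given by
\[
 R_{ACBD}=\tfrac12\rp{[e_A,e_C]\ga_B}{\ga_D}.
\]
Since $\sum_Ce_C\ga_C=0$,
\begin{equation}\label{ricci}
 \sum_CR_{ACBC}=\sum_{C\neq A}\rp{e_A\ga_B}{e_C\ga_C}=-\delta_{AB}.
\end{equation}
Thus the symmetric part of $R$ is the sum of a four-form, a multiple of the identity, and an algebraic Weyl tensor $\cW=\cW_\ga$. As $h$ is symmetric and trace-free,
\begin{equation}\label{TW}
 \cT(h,\ga)=\frac b4\int_{S^m}\sum_i\cW(X_i,x,hX_i,x)\qquad(\ga\in\cV).
\end{equation}
We identify matrix fields on $\R^m$ with endomorphisms of $TS^m$ by stereographic projection from $e_0$, under which $g_0=f_0^2|dy|^2$ with $f_0=2/(1+|y|^2)$.

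\begin{lemma}\label{poisson}
Let $h$ be a symmetric, trace-free, divergence-free polynomial matrix field of degree less than $m$. Put $\widehat h(\xi+\la e_0)=\omega_m^{-1}\int h(\xi+\la y)f_0^m\,dy$. Then, for $\ga\in\cV$,
\[
 \cT\big(h(\xi+\la\,\cdot),\ga\big)=c_0\la^2\sum\cW_{iCjD}\,\partial_C\partial_D\widehat h_{ij},\qquad c_0=\frac{b\,\omega_m}{4m(m+1)}.
\]
\end{lemma}

\begin{proof}
Use the variable $w=\xi+\la y$, and put $n=w-\xi-\la e_0$ and $\rho=|n|^2$. The point $x\in S^m$ and the normalized coordinate frame $X_i$ are the reflections of $e_0$ and $e_i$ in $n^\perp$. Hence
\[
 X_i\wedge x=e_i\wedge\Big(e_0+\frac{2\la}\rho n\Big)-\frac{2n_i}\rho\,n\wedge e_0,\qquad d\mathrm{vol}_{g_0}=\Big(\frac{2\la}\rho\Big)^mdw .
\]
Write $\equiv$ for equality after integration against $h_{ij}\,dw$. Then $\delta_{ij}\varphi\equiv0$ and $n_i\rho^{-p-1}\varphi_j\equiv\frac1{2p}\rho^{-p}\partial_i\varphi_j$. There are no boundary terms, since $\deg h<m$. Put $\mathsf E=\cW_{i0j0}$, $\mathsf B=\cW(e_i,e_0,e_j,n)$ and $\mathsf C=\cW(e_i,n,e_j,n)$. In $\rho^{-m}\cW(X_i,x,X_j,x)$, the terms with zero, one and two explicit factors $n_i,n_j$ are equivalent to
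\[
 \frac{\mathsf E}{\rho^m}+\frac{4\la\mathsf B}{\rho^{m+1}}+\frac{4\la^2\mathsf C}{\rho^{m+2}},\qquad
 -\frac{2\mathsf E}{m\rho^m}-\frac{4\la\mathsf B}{(m+1)\rho^{m+1}},\qquad
 \frac{2\mathsf E}{m(m+1)\rho^m}.
\]
Their sum is
\[
 \frac{m-1}{m+1}\frac{\mathsf E}{\rho^m}+\frac{4m}{m+1}\frac{\la\mathsf B}{\rho^{m+1}}+\frac{4\la^2\mathsf C}{\rho^{m+2}}
 =\frac{\la^{2-m}}{m(m+1)}\sum\cW_{iCjD}\,\partial_C\partial_D\big(\la^m\rho^{-m}\big),
\]
where the derivatives act on $\xi+\la e_0$. Now use \eqref{TW}.
\end{proof}

Identify $\operatorname{span}(e_1,\dots,e_4)$ with $\HH$, with basis $(\iota_0,\iota_1,\iota_2,\iota_3)=(1,\mathbf i,\mathbf j,\mathbf k)$. Let $\omega^r(x,y)=\rp{\iota_rx}y$. We fix the self-dual Weyl tensor
\[
 W=2\,\omega^1\otimes\omega^1-\omega^2\otimes\omega^2-\omega^3\otimes\omega^3
\]
on $\HH$, extend it by zero, and put
\[
 H_{ij}(x)=\sum W_{ikjl}x_kx_l,\qquad\sw(\ga)=\sum\cW_{ikjl}W_{ikjl}=\sum R_{ikjl}W_{ikjl}.
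\]
The field $H$ is trace-free, divergence-free and harmonic, and $H(x)x=0$. Lemma~\ref{poisson} and the Bianchi identity give
\begin{equation}\label{TH}
 \cT(H,\ga)=\tfrac32c_0\,\sw(\ga).
\end{equation}

The operators $E_x=e_0x$, $x\in\HH$, generate the Clifford algebra $M_2(\HH)$. So, as a Euclidean space, $\Sigma=\HH^n\oplus\HH^n$ with $E_x(s,t)=(xt,-\bar xs)$. The restriction of $\ga$ to $\HH$ can be written uniquely as
\[
 \ga(x)=\Big(\sum_{r=0}^3\iota_rx\alpha_r,\ \sum_{r=0}^3\iota_r\bar x\beta_r\Big),\qquad\alpha_r,\beta_r\in\HH^n .
\]
From $\sum_r\bar\iota_rp\,\iota_r=4\operatorname{Re}p$ we obtain, for $\ga\in\cV$,
\begin{equation}\label{quat}
\begin{gathered}
 \sum_r\big(|\alpha_r|^2+|\beta_r|^2\big)=1,\qquad\sum_{k\leq4}E_{e_k}\ga_k=4(\beta_0,-\alpha_0),\\
 \sw(\ga)=32\big(2|\alpha_1|^2-|\alpha_2|^2-|\alpha_3|^2\big).
\end{gathered}
\end{equation}
For the last formula, note that $\sum\omega^r_{ik}e_ie_k(s,t)=(4\iota_rs,0)$. Hence $\omega^r\otimes\omega^r$ contributes $16\sum_{r'}\pm|\alpha_{r'}|^2$, with the plus sign exactly when $\iota_{r'}$ commutes with $\iota_r$.

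When $m=4$ we have $n=1$, and $S^3\subset\HH$ acts on $\Sigma$ by right multiplication. This action commutes with Clifford multiplication and with $\nabla$, and it is free on $\cM\setminus\{0\}$.

\begin{lemma}\label{maxima}
\textup{(i)} If $m\geq5$, then $\max_\cV\sw=64$. Every maximizer satisfies $\ga(x)=(\mathbf ix\alpha_1,0)$ on $\HH$, with $|\alpha_1|=1$.

\textup{(ii)} If $m=4$, then $\cV$ is a regular level set of $\ga\mapsto(\rp{\ga_A}{\ga_B})$. The function $\sw$ has a positive nondegenerate maximum at a point $[\ga_*]\in\cV/S^3$.
\end{lemma}

\begin{proof}
(i) By \eqref{quat}, it suffices to find one $\ga\in\cV$ of the stated form. Take a unit vector $\zeta'$ in $0\oplus\HH^n$, which is an eigenspace of $e_1e_2e_3e_4$. Put $\zeta=-e_0\zeta'$ and $\ga_A=c_Ae_A\zeta$, where $|c_A|=1$, $\sum c_A=0$ and $(c_1,\dots,c_4)=(1,1,-1,-1)$. Then $\ga\in\cM$, and $\ga(x)=E_{\mathbf ix\mathbf i^{-1}}\zeta'$ on $\HH$, as required. For $A\neq B$ the Hermitian product $(e_A\zeta,e_B\zeta)$ is imaginary. If $m$ is odd, take all $c_A$ real; then $\ga\in\cV$.

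If $m$ is even, let $c_5,c_6,c_7$ be the cube roots of unity and take the other $c_A$ real. Choose $\zeta'$, and hence $\zeta$, to be a common eigenvector of the commuting involutions $e_1e_2e_3e_4$, $e_1e_2e_5e_6$ and $e_1e_3e_5e_7$. For $A\in\{5,6,7\}$ and $B\neq A$, the product $e_Ae_B$ anticommutes with one of them. Thus $(e_A\zeta,e_B\zeta)=0$, and again $\ga\in\cV$.

(ii) The orthogonal complement of $\cM$ in $\Sigma^5$ consists of the tuples $(e_A\zeta)_A$. At a nonregular point there would be a symmetric matrix $S\neq0$ with $\sum_BS_{AB}\ga_B=e_A\zeta$. Then $S^2=|\zeta|^2\Id$ and $\tr S=\sum\rp{e_A\zeta}{\ga_A}=0$, which is impossible on $\R^5$.

Now $\ga_0=4(\beta_0,-\alpha_0)$, so on $\cV$ we have $|\alpha_0|^2+|\beta_0|^2=\frac1{16}$ and
\[
 \tfrac1{32}\sw=\tfrac{15}8-3|\alpha_2|^2-3|\alpha_3|^2-2\big(|\beta_1|^2+|\beta_2|^2+|\beta_3|^2\big).
\]
Suppose that only $\alpha_0,\alpha_1,\beta_0$ are nonzero. Then, for $x\in\HH$,
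\[
 \rp{\ga(x)}{\ga_0}=4\rp{\mathbf ix\alpha_1}{\beta_0},\qquad
 |\ga(x)|^2=\big(|\alpha_0|^2+|\alpha_1|^2+|\beta_0|^2\big)|x|^2+2\rp{\alpha_0\bar\alpha_1}{\bar x\mathbf ix}.
\]
So $\alpha_0=\frac14$, $\alpha_1=\frac{\sqrt{15}}4$, $\beta_0=0$ defines a maximum point $\ga_*\in\cV$. A null vector of the Hessian varies only $\alpha_0,\alpha_1,\beta_0$. By the linearized constraints, it fixes $\beta_0$, $|\alpha_0|$, $|\alpha_1|$ and $\operatorname{Im}(\alpha_0\bar\alpha_1)$. Such vectors form a space of dimension three, which is the tangent space of the orbit.
\end{proof}

\section{A reduction uniform in the scale}\label{sec:reduction}

\subsection{The perturbed operators}
Every conformal class on $S^m$ contains exactly one metric $g_h=g_0(e^h\cdot,\cdot)$ with $h$ symmetric and trace-free. It has the volume form of $g_0$. We identify its spinor bundle with that of $g_0$ by the isometry of \cite{BG}. Then \eqref{functional} becomes
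\[
 \cE_h(z)=\tfrac12(\cA_hz,z)-\mathcal F(z),\qquad\cA_h=\operatorname{diag}(\mathsf L_h,bD_h),\quad z=(u,\phi).
\]
Here $(\cdot,\cdot)$ is the $L^2$ pairing, and $\mathcal F$ and its pointwise gradient $N$ do not depend on $h$.

The scalar curvature of $g_h$ is the sum of $(m-1)\tr e^{-h}$, a divergence, and a term quadratic in $\nabla h$. Together with \cite{BG}, this gives
\begin{equation}\label{coeff}
\begin{split}
 \big((L_h-L_0)u,u'\big)&=\int\mathsf a(\nabla u,\nabla u')+\mathsf b\cdot\nabla(uu')+\mathsf c\,uu',\\
 (D_h-D_0)\phi&=\sum_iX_i\bullet\nabla_{(e^{-h/2}-1)X_i}\phi+\mathsf d\,\phi .
\end{split}
\end{equation}
The coefficients are analytic in $h$ and polynomial in $\nabla h$, with
\[
 \mathsf a=O(|h|),\qquad\mathsf b,\mathsf d=O(|\nabla h|),\qquad\mathsf c=O(|h|^2+|\nabla h|^2).
\]
The linear part of $\mathsf d$ is Clifford multiplication by a vector field, so it does not contribute to $\rp{\mathsf d\phi}\phi$.

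Put $p=2m$ and $q=2m/(m+1)$. Let $Z$ be the space of sections whose gradient lies in the Lorentz space $L^{m,1}$. It embeds in $C^0$ and is closed under products. Let $\cG_h=\cA_h^{-1}$ and $\cD_h=\cG_h-\cG_0$. Define
\[
 [h]=\|h\|_{W^{1,1}}+\|h\|_{H^1}^2\quad\text{in case (ED)},\qquad
 [h]=\|h\|_{W^{1,1}}+\|h\|_{W^{1,q}}^2\quad\text{in case (SY)}.
\]

\begin{lemma}\label{operators}
On a small ball of $Z$, the map $h\mapsto\cD_h\in\mathcal L(L^p,C^0)$ is analytic, and
\begin{equation}\label{bilinear}
 |(\sigma',\cD_h\sigma)|\leq C[h]\,\|\sigma\|_p\|\sigma'\|_p .
\end{equation}
\end{lemma}

\begin{proof}
We treat (ED); in case (SY) the scalar component is simply omitted. By elliptic estimates and real interpolation, $D_0^{-1}$ maps $L^{m,1}$ to $Z$, and $L_0^{-1}$ maps $\dv L^{m,1}+L^{m/2,1}$ to $Z$. By \eqref{coeff}, $\cG_0(\cA_h-\cA_0)\in\mathcal L(Z)$ is analytic in $h\in Z$. A Neumann series proves the first assertion. In the same way $\cG_h$ is analytic as an operator from $H^{-1}\times L^q$ to $H^1\times W^{1,q}\subset H^1\times L^{q'}$.

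Let $z=\cG_0\sigma\in C^1\times W^{1,p}$ and $e=(\cA_h-\cA_0)z$, and define $z',e'$ from $\sigma'$ likewise. Then
\begin{equation}\label{resolvent}
 (\sigma',\cD_h\sigma)=-(z',e)+(e',\cG_he).
\end{equation}
For $\sigma,\sigma'$ of norm one, \eqref{coeff} and the embeddings $W^{1,1}\subset L^{p'}$, $W^{1,q}\subset L^2$ give
\[
 |(z',e)|\leq C[h],\qquad\|e_1\|_{H^{-1}}\leq C\|h\|_{H^1},\qquad\|e_2\|_q\leq C\|h\|_{W^{1,q}}.
\]
For $e_1$ we used $\||\nabla h|^2\|_{2m/(m+2)}\leq\|\nabla h\|_2\|\nabla h\|_m$.
\end{proof}

\subsection{The reduced functional}
Let $P$ be the $L^2$ projection onto $\cK$. Put $\delta(\ga)=\||\ga|^2-1\|_2$ and $\cU=\{\ga\in\cM:\delta(\ga)\leq\delta_0\}$. These compact sets shrink to $\cV$ as $\delta_0\to0$. For $\ga\in\cU$ and a symmetric operator $\cD\in\mathcal L(L^p,C^0)$, consider
\begin{equation}\label{aux}
 \sigma=N(z)+\Lambda,\qquad z=(\cG_0+\cD)\sigma,\qquad Pz=(0,\ga),
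\end{equation}
with unknowns $(\sigma,\Lambda)\in C^0\times\cK$. The field $\sigma_\ga=\cA_0(1,\ga)$ satisfies
\begin{equation}\label{defect}
 \sigma_\ga-N(1,\ga)=(f,0),\qquad f=\ell(1-|\ga|^2)\in\cH_0\oplus\cH_2 .
\end{equation}

\begin{proposition}[Local normal reduction]\label{reduction}
If $\delta_0$ and $\|\cD\|$ are small, \eqref{aux} has a unique solution near $(\sigma_\ga,0)$. It is smooth in $(\cD,\ga)$, with bounded derivatives of each order. Put $J(\cD,\ga)=\frac12(\sigma,z)-\mathcal F(z)$ and $J_0=J(0,\cdot)$. Let $\sigma^\tau$ be the solution for $(\tau\cD,\ga)$, $0\leq\tau\leq1$. Then
\begin{gather}
 J_0=c_*\ \text{ on }\cV,\qquad J_0\leq c_*-c\,\delta^2\ \text{ on }\cU,\label{J0}\\
 J(\cD,\ga)-J_0(\ga)=-\frac12\int_0^1(\sigma^\tau,\cD\sigma^\tau)\,d\tau,\label{exact}\\
 \|\sigma^\tau-\sigma^0\|_p\leq C\|\cD\sigma^0\|_p,\qquad\|\sigma^0-\sigma_\ga\|_\infty\leq C\delta(\ga).\label{lip}
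\end{gather}
\end{proposition}

\begin{proof}
At $\cD=0$ and $\ga\in\cV$, the linearization is
\[
 (\sigma,\Lambda)\longmapsto\big(\sigma-N'(1,\ga)\cG_0\sigma-\Lambda,\ P\cG_0\sigma\big).
\]
Modulo compact operators, it acts on $\sigma$ as the identity in case (ED), and as the invertible map $\sigma\mapsto((2-a)\sigma_1,\sigma_2-2\sigma_1\ga)$ in case (SY). It is injective by Proposition~\ref{nondeg}. Hence it is invertible on $C^0\times\cK$ and on $L^p\times\cK$, uniformly for $\ga\in\cV$. The map $N$ is smooth near $(1,\ga)$ in $C^0$. The contraction principle gives the solution, its smoothness, and the second estimate in \eqref{lip}. The difference of the solutions for $\tau\cD$ and $0$ solves a small perturbation of the linearized system, with right side bounded in $L^p$ by $C\|\cD\sigma^0\|_p$. This gives the first estimate.

The derivative $\dot z$ with respect to $\tau$ is orthogonal to $\cK$, so $(N(z),\dot z)=(\sigma,\dot z)$. Therefore $\dot J=\frac12(\dot\sigma,z)-\frac12(\sigma,\dot z)=-\frac12(\sigma,\cD\sigma)$, which proves \eqref{exact}.

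Finally, $\cE_0(1,\ga)=c_*$ for every $\ga\in\cM$. By \eqref{defect} and Taylor's formula,
\[
 J_0(\ga)=c_*-\tfrac12(f,\cQ^{-1}f)+o(\delta^2),
\]
where $\cQ$ is taken on $\cH_1^\perp$ at a nearest point of $\cV$. Since $\cQ$ is positive and $f$ lies in a fixed finite-dimensional space, $(f,\cQ^{-1}f)\geq\|f\|_2^4/\cQ(f)\geq c\delta^2$.
\end{proof}

In case (ED) put
\[
 \fm(h)=\tfrac12\big((e,L_h^{-1}e)-(1,e)\big),\qquad e=(L_h-L_0)1,
\]
and in case (SY) put $\fm=0$.

\begin{proposition}\label{expansion}
Let $h$ vary in a small ball of $Z$, with $[h]=O(\eps)$ and $\|h\|_{W^{1,q}}^2=o(\eps)$ as $\eps\to0$. Then, uniformly on $\cU$,
\[
 J(\cD_h,\ga)=J_0(\ga)+\cT(h,\ga)-\fm(h)+\eps\big(o(1)+O(\delta(\ga))\big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{operators}, $\cD_h\sigma^0$ is bounded in $C^0$ and tends to zero in $L^{p'}$, hence in $L^p$. By \eqref{bilinear} and \eqref{lip}, we may replace $\sigma^\tau$ by $\sigma_\ga$ in \eqref{exact}, with the stated error. Apply \eqref{resolvent} with $z=z'=(1,\ga)$. The scalar component contributes $-\fm(h)$. By \eqref{coeff}, the spinor component contributes $\cT(h,\ga)+O(\|h\|_{W^{1,q}}^2)$.
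\end{proof}

\subsection{Concentration parameters}
Let $\cN$ be the set of smooth metrics $g$ on $\R^m$ that equal the Euclidean metric $I$ outside $B_1$ and satisfy $\|g-I\|_{C^2}<\eps_0$, with $\eps_0$ small. Each defines the smooth metric $f_0^2g$ on $S^m$. Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For $|\xi|<1$, let $\xi+p_\xi(x)$ be the Taylor polynomial of order two of $\exp^g_\xi(g(\xi)^{-1/2}x)$, and put
\[
 \Psi_\xi(x)=\xi+x+\chi(x)\big(p_\xi(x)-x\big).
\]
This diffeomorphism extends smoothly to $S^m$. Let $h_{g,\xi}$ be the trace-free part of $\log\Psi_\xi^*g$. It is supported in $B_2$, it is $O(|x|^2)$ at the origin, and $\|h_{g,\xi}\|_{C^2}\leq C\|g-I\|_{C^2}$. We denote its quadratic Taylor polynomial by $h^{(2)}_{g,\xi}$.

For $h$ supported in $B_2$ and $0<\la<1$, regard $h^\la(y)=h(\la y)$ as an endomorphism of $TS^m$. The function $d=(1+|y|^2)^{-1/2}$ is comparable to the distance from $e_0$. If $|h|+|x||\partial h|\leq K|x|^j$ with $j\geq1$, then on the sphere
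\begin{equation}\label{pointwise}
 |h^\la|+d\,|\nabla h^\la|\leq CK(\la/d)^j\,\mathbf 1_{\{d\geq\la/3\}} .
\end{equation}
The case $j=1$ gives $\|h^\la\|_Z\leq C\|h\|_{C^1}$ whenever $h(0)=0$. For smooth $h$, integration also gives
\begin{align}
 &\|h^\la\|_{W^{1,1}}+\|h^\la\|_{H^1}^2=O(\la^2),\quad\|h^\la\|_{W^{1,q}}^2=o(\la^2)&&\text{if }h=O(|x|^2),\label{size2}\\
 &\|h^\la\|_{W^{1,1}}+\|h^\la\|_{W^{1,q}}^2=O(\la^{m-1}),\quad\|h^\la\|_{H^1}^2=O(\la^{m-2})&&\text{if }h=0\text{ near }0.\label{size0}
\end{align}
In the first case, $\la^{-2}\cT(h^\la,\ga)\to\cT(h^{(2)},\ga)$ by dominated convergence.

Thus, for every $g\in\cN$, the function
\[
 J_g(\xi,\la,\ga)=J\big(\cD_{h_{g,\xi}^\la},\ga\big)
\]
is defined and smooth on $B_1\times(0,1)\times\cU$. On compact parameter sets it depends continuously on $g\in C^4$ in the $C^2$ topology.

\begin{lemma}\label{natural}
An interior critical point of $J_g$ gives a smooth critical point $(u,\phi)$ of \eqref{functional} for the metric $f_0^2g$, with energy $J_g$. Both $u$ and $|\phi|$ are positive. At $\xi$ they are comparable to $\la^{-\nu}$ and $\la^{-(m-1)/2}$. The same holds if $\Psi_\xi$ is replaced by $x\mapsto\xi+x$, wherever $\|h^\la_{g,\xi}\|_Z$ is small.
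\end{lemma}

\begin{proof}
Write $h=h^\la_{g,\xi}$. The solution $z=(u,\phi)$ of \eqref{aux} is uniformly close to $(1,\ga)$ and satisfies $\nabla\cE_h(z)=\Lambda$. It is smooth by elliptic regularity; in case (SY), $u$ is a smooth function of $\phi$ and $\Lambda_1$. Stationarity in $\ga$ gives $\Lambda_2=0$.

Since $Pz$ does not depend on $(\xi,\la)$, the derivatives of $J_g$ in these variables are those of $\cE_h(z)$ with $z$ held fixed. The metric $g_h$ is conformal to the pullback of $g$ by $y\mapsto\Psi_\xi(\la y)$. By invariance of \eqref{functional} under diffeomorphisms and conformal changes, stationarity in $(\xi,\la)$ means
\[
 \int_{S^m}\Lambda_1\Big(Xu+\frac\nu m\,u\dv X\Big)=0
\]
for $X=y\cdot\partial_y$ and $X=\partial_j+Y_j(\la y)$. Here $Y_j=(d\Psi_\xi)^{-1}\partial_{\xi_j}\Psi_\xi-\partial_j$ is $O(\eps_0)$ in $C^1$. So $Y_j(\la y)$ and its divergence are $O(\eps_0)$ on the sphere. Integrating the terms containing $u-1$ by parts, we find that $\int\Lambda_1\dv X_0$ is a small multiple of $\|\Lambda_1\|$ for $X_0=y\cdot\partial_y,\partial_1,\dots,\partial_m$. The divergences of these conformal fields form a basis of $\cH_1$. Hence $\Lambda_1=0$. Transporting $z$ back gives the solution.
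\end{proof}

In case (ED), let $\mathcal X$ be the Banach space of symmetric trace-free $C^1$ matrix fields supported in $\overline B_2$ for which
\[
 \|h\|_{\mathcal X}=\sup|x|^{-(m-1)/2}\big(|h|+|x||\partial h|\big)<\infty .
\]

\begin{lemma}\label{mass}
For $h\in\mathcal X$ small in $C^1$, the limit $\fA(h)=\lim_{\la\to0}\la^{2-m}\fm(h^\la)$ exists, uniformly on bounded sets. The function $\fA$ is analytic, and $\fA(h)=O(\|h\|_{\mathcal X}^2)$. If $h$ is smooth, vanishes near $0$, and $e^h$ is not conformally flat, then $\fA(h)>0$.
\end{lemma}

\begin{proof}
Let $B_h$ be the bilinear form of $L_{e^h}+\Delta$ on $\R^m$. It has the form \eqref{coeff}. Let $B_h'$ be $B_h$ minus its part linear in $h$, and put $U_\la=(2\la)^\nu(\la^2+|x|^2)^{-\nu}$. By conformal invariance, $B_h(U_\la,U_\la)=\int_{S^m}\mathsf c$, which has no linear part. Therefore
\[
 2\fm(h^\la)=\big(B_h(U_\la,\cdot),L_{e^h}^{-1}B_h(U_\la,\cdot)\big)-B_h'(U_\la,U_\la).
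\]
The functions $\la^{-\nu}U_\la$ converge to $\Gamma=2^\nu|x|^{2-m}$. They are bounded by $\Gamma$, and their gradients by $C\Gamma/|x|$. The integrand of $B_h'(\Gamma,\Gamma)$ is $O(|x|^{1-m})$. The functional $B_h(\Gamma,\cdot)$ is the divergence of a field of size $|x|^{-(m-1)/2}\in L^2(B_2)$, plus a function of size $|x|^{-(m+1)/2}\in L^{2m/(m+2)}(B_2)$. By dominated convergence, $2\fA(h)$ is given by the same formula with $\Gamma$ in place of $U_\la$. This expression is analytic and at least quadratic in $h$.

Suppose that $h$ vanishes near $0$, and put $e=(L_{e^h}+\Delta)\Gamma$. The Green function is proportional to $\Gamma-L_{e^h}^{-1}e$. By Green's representation, its constant term $-(L_{e^h}^{-1}e)(0)$ is a positive multiple of $-(\Gamma-L_{e^h}^{-1}e,e)=2\fA(h)$. The positive mass theorem finishes the proof.
\end{proof}

\section{Noncompactness for a fixed metric}\label{sec:high}

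We use the following consequence of Proposition~\ref{expansion}. Let $\Omega$ be a compact set of rescaled parameters on which the hypotheses of that proposition hold and $\eps^{-1}(\cT-\fm)\to G$ uniformly. Suppose that the maximum of $G$ on $\Omega\cap\{\ga\in\cV\}$ is positive and is attained only at interior points of $\Omega$. Then, for small $\eps$,
\begin{equation}\label{trap}
 c_*+O(\eps)\geq\max_\Omega J_g>\max\Big\{c_*,\ \max_{\partial\Omega}J_g\Big\}.
\end{equation}
Indeed, by \eqref{J0}, $\delta(\ga)\to0$ along any sequence of parameters on which $J_g\geq c_*$. An interior maximum is a critical point, and \eqref{trap} survives all sufficiently small changes of $g$.

\subsection{The Einstein-Dirac system for $m\geq5$}

\begin{proof}[Proof of Theorem~\ref{main} for $m\geq5$]
Let $g_*\in\cN$ be not conformally flat, and Euclidean near a closed ball $B\subset B_1$ with center $\xi_0$. Let $\chi_B$ be a cutoff supported in the interior of $B$ and equal to $1$ near $\xi_0$. For small $\mu>0$ put
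\[
 g_\mu=g_*+\mu\chi_BH(\cdot-\xi_0),\qquad\la=t\mu^{1/(m-4)},\qquad\eps=\mu^{(m-2)/(m-4)} .
\]
Let $\Omega$ be given by $\xi\in B$, $\theta\leq t\leq1/\theta$ and $\ga\in\cU$.

Write $h_{g_\mu,\xi}=h_*+\mu h'_{\mu,\xi}$. Here $h_*=h_{g_*,\xi}$ vanishes near $0$, while $h'_{\mu,\xi}=O(|x|^2)$ is smooth in all variables, including $\mu=0$. By \eqref{size2} and \eqref{size0}, Proposition~\ref{expansion} applies. The term $\mu(h')^\la$ is $O(\mu)$ in $Z$ and $O(\mu\la)=o(\sqrt\eps)$ in $H^1$. By \eqref{coeff}, it changes $e=(L_h-L_0)1$ by $o(\sqrt\eps)$ in $H^{-1}$, and $(1,e)$ by $o(\eps)$. So it changes $\fm$ by $o(\eps)$. The limit function is therefore
\[
 G=t^2\,\cT\big((h'_{0,\xi})^{(2)},\ga\big)-t^{m-2}\fA(h_{g_*,\xi}).
\]
By Lemma~\ref{mass}, $\fA(h_{g_*,\xi})$ has a positive lower bound on $B$. The coefficient of $t^2$ is bounded and vanishes for $\xi\in\partial B$. At $\xi_0$ it equals $\cT(H,\ga)$, which is positive for some $\ga\in\cV$ by \eqref{TH} and Lemma~\ref{maxima}. Since $m-2>2$, the function $G$ takes a positive value. For small $\theta$, this value exceeds all values with $t\in\{\theta,1/\theta\}$ or $\xi\in\partial B$. Hence \eqref{trap} holds for $g_\mu$ when $\mu$ is small.

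Start from a metric $g_*$ that is $C^\infty$-close to $I$, not conformally flat, and Euclidean on an open subset of $B_1$. Choose infinitely many disjoint closed balls in this subset, and apply the construction to each in turn. At step $i$, take $\mu_i$ so small that the scales $\la$ and the number $\eps$ are at most $1/i$, and the perturbation is at most $\eta_i$ in $C^{i+4}$. If the $\eta_i$ decrease fast enough, the metrics converge in $C^\infty$, and \eqref{trap} holds for the limit on every $\Omega_i$. The limit agrees with $g_*$ outside the balls, so it is not conformally flat. Lemma~\ref{natural} gives the required solutions.
\end{proof}

\subsection{The spinorial Yamabe equation}
In case (SY) there is no mass term, and a quartic term of the metric takes its place. Write $x=(x',x'')\in\HH\times\R^{m-4}$, and put
\[
 h_0=(1-|x'|^2-s|x''|^2)H,\qquad G(\xi,\la,\ga)=\cT\big(h_0(\xi+\la\,\cdot),\ga\big).
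\]
Let $\cV_0=\{\ga\in\cV:\sw(\ga)=64\}$, and set $k=\frac{8+(m-4)s}{m-2}$ and $\la_0=(2k)^{-1/2}$.

\begin{lemma}\label{quartic}
Let $m\geq6$ and let $s>0$ be small. On a neighborhood of $\mathcal Z=\{0\}\times\{\la_0\}\times\cV_0$ in $\R^m\times(0,\infty)\times\cV$, the maximum of $G$ is positive and is attained exactly on $\mathcal Z$.
\end{lemma}

\begin{proof}
The field $h_0$ is trace-free and divergence-free, with $\Delta h_0=-2(m-2)kH$ and $\Delta^2h_0=0$. Since $\int y_iy_jf_0^m=\omega_m\delta_{ij}/(m-2)$, we have $\widehat h_0=FH(\xi)$, where
\[
 F=F_0-|\xi'|^2-s|\xi''|^2,\qquad F_0=1-k\la^2 .
\]
Define
\begin{gather*}
 S(X,Y)=\sum\cW(e_i,X,e_j,e_l)\,W(e_i,Y,e_j,e_l),\\
 \mathsf e(\xi')=\sum\cW_{i0j0}H_{ij}(\xi'),\qquad\mathsf t(\xi')=\sum_{l\leq4}\sum_{i,j}\cW_{iljl}H_{ij}(\xi').
\end{gather*}
Lemma~\ref{poisson} and the Bianchi identity give
\begin{align*}
 \frac G{c_0\la^2}&=\tfrac32F\sw+3S(\nabla F,\xi')+\sum\cW_{iCjD}(\partial_C\partial_DF)H_{ij}\\
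 &=\tfrac32F\sw-6k\la S(e_0,\xi')-6S(\xi',\xi')-2k\,\mathsf e-2\mathsf t+O(s|\xi'||\xi|).
\end{align*}
We absorb the term linear in $\xi'$ into a rotation. Let $n=\xi'/|\xi'|$, and let $W_\theta$ be $W$ rotated through the angle $\theta$ from $n$ towards $e_0$. Then
\[
 \rp\cW{W_\theta}=\sw+4\theta S(e_0,n)+\theta^2\big(4\mathsf e(n)-2S(n,n)\big)+O(|\theta|^3).
\]
The left side is at most $64$, because $\cV$ is invariant under rotations. Take $\theta=-k\la|\xi'|/F_0$ and put $k'=k^2\la^2/F_0$. We obtain
\begin{equation}\label{upper}
 \frac G{c_0\la^2}\leq96F_0+Q(\xi)+O(s|\xi'||\xi|)+O(|\xi|^3),
\end{equation}
where
\[
 Q=-\tfrac32\sw\,\big(|\xi'|^2+s|\xi''|^2\big)+(3k'-6)S(\xi',\xi')-(2k+6k')\,\mathsf e-2\mathsf t .
\]

We evaluate $Q$ for $\la=\la_0$, so that $k'=k$, and $\ga\in\cV_0$. By Lemma~\ref{maxima} and \eqref{quat}, $\sum_{l\leq4}e_l\ga_l=0$. The computation \eqref{ricci} then shows that the restriction of $\cW$ to $\HH$ is an Einstein curvature tensor. Hence $\mathsf t=0$. This restriction also preserves self-dual forms, and the product of two self-dual matrices has scalar symmetric part. Thus $S(\xi',\xi')=\frac14\sw|\xi'|^2=16|\xi'|^2$. Next,
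\[
 \mathsf e=\sum R_{i0j0}H_{ij}=-\Big\langle\sum H_{ij}E_{e_i}\ga_j,\ga_0\Big\rangle .
\]
We have $H(\xi')=2(\mathbf i\xi')^{\otimes2}-(\mathbf j\xi')^{\otimes2}-(\mathbf k\xi')^{\otimes2}$ and $E_x\ga(x)=(0,-\bar x\mathbf ix\alpha_1)$. So the inner sum equals $(0,-4\bar\xi'\mathbf i\xi'\alpha_1)$, and $|\mathsf e|\leq4|\xi'|^2$. Altogether,
\[
 Q\leq(80k-192)|\xi'|^2-96s|\xi''|^2 .
\]
Since $m\geq6$, we have $k\leq2+s$. Fix $s$ small. By continuity, \eqref{upper} gives $G\leq96c_0\la^2F_0-c|\xi|^2$ near $\mathcal Z$, for some $c>0$. Finally, $G=\frac32c_0\la^2F_0\sw$ at $\xi=0$, and $\la^2F_0$ has a strict positive maximum at $\la_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSY}]
We use metrics $e^h\in\cN$ with $h$ trace-free, and translations in place of $\Psi_\xi$. Let $e^{h_*}$ be Euclidean near a closed ball $B\subset B_1$, and measure $x$ and $\xi$ from its center. Put $\eps=t^{9/2}$ and
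\[
 g_t=\exp\big(h_*+\eps\chi_Bh_0(x/t)\big)=\exp\big(h_*+t^{1/2}\chi_B(t^2-|x'|^2-s|x''|^2)H\big).
\]
Then $g_t\to e^{h_*}$ in $C^\infty$ as $t\to0$. Consider $J_{g_t}(t\xi,t\la,\ga)$, where $(\xi,\la,\ga)$ ranges over a small compact neighborhood $\Omega$ of $\mathcal Z$ in $\R^m\times(0,\infty)\times\cU$.

On the sphere, the new part of the perturbation is $h'=\eps\chi_B(t\xi+t\la y)h_0(\xi+\la y)$. It satisfies
\[
 |h'|+d\,|\nabla h'|\leq C\eps d^{-4}\mathbf 1_{\{d\geq ct\}} .
\]
For $m\geq6$ we have $d^{-5}\in L^1$ and $d^{-3}\in L^q$. Hence $\|h'\|_Z=O(t^{1/2})$, $\|h'\|_{W^{1,1}}=O(\eps)$ and $\|h'\|_{W^{1,q}}^2=O(t^5)$. The part coming from $h_*$ is small in $Z$. By \eqref{size0}, it contributes $O(t^{m-1})=o(\eps)$ to $[h]$ and to $\cT$. So Proposition~\ref{expansion} applies, and $\eps^{-1}\cT\to G$ by dominated convergence. Lemma~\ref{quartic} gives \eqref{trap} for small $t$. The iteration over disjoint balls in the preceding proof now yields the theorem.
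\end{proof}

\section{The four-dimensional case}\label{sec:four}

In this section $m=4$ and we are in case (ED). The action of $S^3$ commutes with every $D_h$, so $J_g$ descends to $\cU/S^3$.

\subsection{The leading coefficient}

\begin{lemma}\label{smoothexp}
For $g\in\cN$, write $J_g=J_0(\ga)+\la^2F_{g,\la}(\xi,\ga)$. As $\la\to0$, the functions $F_{g,\la}$ are locally bounded in every $C^j$. On $B_1\times\cV$ they converge locally in every $C^j$ to
\[
 F_g(\xi,\ga)=\cT\big(h^{(2)}_{g,\xi},\ga\big)-\fA(h_{g,\xi}).
\]
These statements are uniform on compact smooth families of metrics.
\end{lemma}

\begin{proof}
Uniform convergence follows from Proposition~\ref{expansion} with $\eps=\la^2$, \eqref{size2} and Lemma~\ref{mass}. All $\xi$-derivatives of $h_{g,\xi}$ are $O(|x|^2)$, so they satisfy \eqref{pointwise} with $j=2$. By Lemma~\ref{operators}, the $\xi$-derivatives of $\cD=\cD_{h^\la_{g,\xi}}$ are bounded in $\mathcal L(L^p,C^0)$. By Proposition~\ref{reduction}, the derivatives of $\sigma^\tau$ in $(\xi,\ga)$ are then bounded in $C^0$. Differentiating \eqref{coeff} and \eqref{resolvent} shows that the $\xi$-derivatives of $\cD$ also satisfy \eqref{bilinear}, with $C\la^2$ in place of $[h]$. Now \eqref{exact} gives the bounds in $C^j$, and interpolation gives the convergence.
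\end{proof}

By \eqref{TH} and Lemma~\ref{maxima}(ii), $H$ lies in an open cone $\mathcal O$ of trace-free quadratic matrix fields with the following property. For $H'\in\mathcal O$, the function $\cT(H',\cdot)$ has a nondegenerate local maximum on $\cV/S^3$ near $[\ga_*]$. Its value $\mathfrak q(H')$ is positive, smooth in $H'$, and homogeneous of degree one. Where $h^{(2)}_{g,\xi}\in\mathcal O$, define
\[
 \Phi_g(\xi)=\mathfrak q\big(h^{(2)}_{g,\xi}\big)-\fA(h_{g,\xi}).
\]
Solutions of small scale appear when a maximum value of $\Phi_g$ crosses zero. No information on the next term of the expansion is needed.

\begin{lemma}\label{crossing}
Let $g^\tau$ be a smooth family in $\cN$ such that $\Phi_{g^\tau}$ has a nondegenerate local maximum at a fixed point, with value $\tau$. Then one of the following holds.
\begin{enumerate}
\item[(a)] For every small $\la$, the function $J_{g^0}$ has a critical point of scale $\la$ and value $c_*$.
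\item[(b)] For every $\eta>0$ there is $|\tau|<\eta$ with the following property. For all $g$ in a $C^4$-neighborhood of $g^\tau$, the function $J_g$ has a critical point with $\la<\eta$ and $|J_g-c_*|<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{J0} and Lemma~\ref{maxima}(ii), $\cV$ is a nondegenerate critical manifold of $J_0$. For small $\la$, the implicit function theorem eliminates the variables normal to $\cV$; they are $O(\la^2)$ in every $C^j$. The remaining function on $B_1\times\cV/S^3$ is $c_*+\la^2(F_{g^\tau}+o(1))$ in $C^2$, and $F_{g^\tau}$ has a nondegenerate local maximum with value $\tau$. So, for small $\la$ and $\tau$, the function $J_{g^\tau}(\cdot,\la,\cdot)$ has a nondegenerate critical point modulo $S^3$, depending smoothly on $(\la,\tau)$. Its value is $c_*+j_\tau(\la)$, with
\[
 j_\tau(\la)=\la^2\big(\tau+o(1)\big)\qquad(\la\to0).
\]
Critical points of $j_\tau$ give critical points of $J_{g^\tau}$.

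If $j_0$ vanishes near $0$, then (a) holds. Otherwise choose an arbitrarily small $\la_1$ with $j_0(\la_1)\neq0$. Take $\tau$ of the opposite sign, so small that $j_\tau(\la_1)$ keeps the sign of $j_0(\la_1)$. Then $\tau j_\tau$ tends to zero at $0$, is positive near $0$, and is negative at $\la_1$. On some interval $[\la_2,\la_1]$ with $\la_2>0$, its maximum therefore exceeds both endpoint values. On this interval, the nondegenerate branch and these inequalities persist under $C^2$-small changes of $J_{g^\tau}$. This proves (b).
\end{proof}

\subsection{Raising the order of vanishing}
Call $(g,\xi_0)\in\cN\times B_1$ \emph{$n$-flat} if $h^{(2)}_{g,\xi_0}\in\mathcal O$ and $\Phi_g(\xi)=O(|\xi-\xi_0|^n)$. The mass is nonlocal, so a perturbation that creates one solution changes $\Phi_g$ everywhere. The next lemma restores flatness at the same time.

\begin{lemma}\label{flat}
Let $(g,\xi_0)$ be $n$-flat, with $n\geq1$, and let $\eta>0$. There are points $\xi_1,\xi_2\in B_\eta(\xi_0)$ and a smooth family $g^\tau$ in $\cN$, defined for small $|\tau|$, such that:
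\begin{enumerate}
\item[(i)] $g^\tau-g$ is supported in $B_\eta(\xi_0)$ and $\|g^\tau-g\|_{C^{n+1}}<\eta$;
\item[(ii)] $(g^\tau,\xi_1)$ is $(n+1)$-flat;
\item[(iii)] $\Phi_{g^\tau}$ has a nondegenerate local maximum at $\xi_2$, with value $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ range over a bounded set in a finite-dimensional space of polynomial symmetric matrix fields. For small $\rho$, put $t=\rho^{n-1/2}$ and
\[
 g_Q=g+t\rho^2(\chi Q)\Big(\frac{x-\xi_0}\rho\Big),\qquad\xi=\xi_0+\rho y,\quad|y|<1 .
\]
Then $\|g_Q-g\|_{C^{n+1}}=O(\rho^{1/2})$. We claim that
\begin{equation}\label{limit}
 t^{-1}\Phi_{g_Q}(\xi_0+\rho y)\longrightarrow\mathscr LQ(y)\qquad(\rho\to0),
\end{equation}
with all derivatives in $(y,Q)$. Here $\mathscr L$ is a nonzero scalar-valued operator of order two with constant coefficients.

First, $t^{-1}\Phi_g(\xi_0+\rho y)\to0$ with all derivatives, by $n$-flatness.

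Second, $\mathfrak q(h^{(2)}_{g,\xi})$ is a smooth function of the $2$-jet of $g$ at $\xi$. Passing to $g_Q$ changes this jet by $t(\rho^2Q,\rho\,\partial Q,\partial^2Q)(y)$. So the change of $\mathfrak q$, divided by $t$, converges to a linear form $\mathscr LQ(y)$ in $\partial^2Q(y)$. When the $1$-jet is fixed, the map from $\partial^2g(\xi)$ to $h^{(2)}_{g,\xi}$ is affine and onto. Also $d\mathfrak q\neq0$, by homogeneity. Hence $\mathscr L\neq0$.

Third, consider $h'=h_{g_Q,\xi}-h_{g,\xi}$. The diffeomorphism $\Psi_\xi$ depends only on the $1$-jet of the metric at $\xi$, so it changes by $O(t\rho)$ in every $C^j$. The difference $g_Q-g$ is $O(t\rho^{2-j})$ in $C^j$. A derivative in $y$ carries a factor $\rho$. Therefore $h'$ and each of its derivatives in $(y,Q)$ are $O(t\rho)$ in $C^1$ and $O(t)$ in $C^2$, and they vanish to second order at $x=0$. Their gradients are bounded by $Ct\min(\rho,|x|)$, so their norms in $\mathcal X$ are $O(t\rho^{1/2})$. By the analyticity in Lemma~\ref{mass}, the change of $\fA$ is $o(t)$ with all derivatives. This proves \eqref{limit}.

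A nonzero operator with constant coefficients maps polynomials onto polynomials. Fix distinct points $y_1,y_2\in B_1$. By Hermite interpolation, we can choose the space of fields $Q$ so that
\[
 Q\longmapsto\big(n\text{-jet of }\mathscr LQ\text{ at }y_1,\ \ 2\text{-jet of }\mathscr LQ\text{ at }y_2\big)
\]
is an isomorphism. Fix $\rho$ small. By \eqref{limit} and the inverse function theorem, there is $Q$, smooth in $\tau'\in[-1,1]$, for which the left side of \eqref{limit} has zero $n$-jet at $y_1$ and $2$-jet $\tau'-|y-y_2|^2$ at $y_2$. Take $\tau=t\tau'$ and $\xi_j=\xi_0+\rho y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $m=4$]
We first find a $1$-flat pair. Let $\epsilon$ be small. Choose $g_*\in\cN$, Euclidean on $B_{1/2}$ and not conformally flat, with $\|g_*-I\|_{C^2}\leq\epsilon$. For $0<s\leq\epsilon$ put $g_s=g_*+s\chi(4x)H$. Then $h^{(2)}_{g_s,0}=sH$, so
\[
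 \Phi_{g_s}(0)=s\,\mathfrak q(H)-\fA(h_{g_s,0}).
\]
By Lemma~\ref{mass}, this is negative as $s\to0$, and it equals $\epsilon\,\mathfrak q(H)+O(\epsilon^2)>0$ at $s=\epsilon$. Thus it vanishes for some $s$.

Given an $n$-flat pair $(g_{(n)},\xi_{(n)})$, apply Lemmas~\ref{flat} and \ref{crossing} with $\eta=\eta_n$. If (a) occurs, the metric $g^0$ has the required solutions by Lemma~\ref{natural}, and we stop. Otherwise take $\tau$ from (b), and continue with the $(n+1)$-flat pair $(g^\tau,\xi_1)$.

Suppose that the process never stops. The increment at step $n$ is at most $\eta_n$ in $C^{n+1}$. If the $\eta_n$ decrease fast enough, then $g_{(n)}$ converges in $C^\infty$ to a metric $g\in\cN$ that lies in the $C^4$-neighborhoods from (b) for all $n\geq3$. So $J_g$ has critical points with $\la\to0$ and $J_g\to c_*$, and Lemma~\ref{natural} gives the solutions. In both cases the metric equals $g_*$ outside $B_{1/2}$, so it is not conformally flat.
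\end{proof}

\section{A Pohozaev obstruction to blow-up}\label{sec:compact}

Here $m\geq3$, $\nu=\frac{m-2}2$, $a=1/\nu$ and $2^*=\frac{2m}{m-2}$. Let $(v,\psi)$ solve \eqref{ED}. By \eqref{geom} and the Lichnerowicz formula,
\[
 \tfrac12\Delta_{\widetilde g}|\widetilde\psi|^2\geq\big(\tfrac14\Scal_{\widetilde g}-1\big)|\widetilde\psi|^2 .
\]
Evaluating at a maximum of $|\widetilde\psi|$ gives $\Scal_{\widetilde g}\leq4$. Therefore
\begin{equation}\label{ptw}
 |\psi|^2\leq Cv^{2+a},\qquad0\leq L_gv\leq Cv^{1+2a}.
\end{equation}
We use two standard consequences. If $\|v\|_{L^{2^*}(B_r)}$ is small, then
\begin{equation}\label{epsreg}
 \sup_{B_{r/2}}r^\nu v\leq C\|v\|_{L^{2^*}(B_r)}.
\end{equation}
If $r^\nu v$ is bounded on $B_r$, then on $B_{r/2}$ the Harnack inequality holds, and
\begin{equation}\label{grad}
 r|\nabla v|\leq Cv,\qquad r|\nabla\psi|\leq Cv^{1+a/2}.
\end{equation}

For a vector field $X$, put $f=\frac1m\dv X$ and $S=\nabla X-f\Id$. Test \eqref{ED} with $Xv+\nu fv$ and $\nabla_X\psi+\frac{m-1}2f\psi$. The right sides add up to $\frac12\dv(v^a|\psi|^2X)$. The curvature term in $[D_g,\nabla_X]$ is Clifford multiplication by a vector, so it drops out. Integration by parts gives
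\begin{equation}\label{poho}
 \int_M\rp{S\nabla v}{\nabla v}-\Theta v^2+\frac12\sum_j\rp{X_j\cdot\nabla_{SX_j}\psi}\psi=0,
\end{equation}
where $(X_j)$ is an orthonormal frame and
\[
 \Theta=\tfrac\nu2\Delta f+\tfrac{m-2}{4(m-1)}\big(\tfrac12X(\Scal_g)+f\Scal_g\big).
\]

\begin{proof}[Proof of Proposition~\ref{compact}]
By \eqref{ptw}, it suffices to bound $v$. Suppose that $v_i$ is bounded in $H^1$ and that $v_i(x_i)=\max v_i\to\infty$, with $x_i\to x_0$. We pass to subsequences freely. Change $g$ conformally so that it is flat near $x_0$ or, if $m=3$, has conformal normal coordinates there. Put $\la_i=v_i(x_i)^{-a}$ and $r=d_g(x_i,\cdot)$. After the change we still have $v_i\leq C\la_i^{-\nu}$.

\emph{Step 1: the neck.} The functions $\la_i^\nu v_i(\exp_{x_i}\la_iy)$ converge locally in $C^1$ to a positive function $U\in L^{2^*}(\R^m)$. By \eqref{epsreg}, $|y|^\nu U\to0$ at infinity. Fix small $\epsilon,d_0>0$, and $R$ with $|y|^\nu U<\epsilon$ for $|y|\geq R$. Let $d_i\leq d_0$ be maximal with $r^\nu v_i\leq\epsilon$ on $\{R\la_i\leq r\leq d_i\}$. Then $d_i/\la_i\to\infty$. On this annulus $L_gv_i\leq C\epsilon^{2a}r^{-2}v_i$, and the barriers $r^{-\nu\pm\nu/2}$ give
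\begin{equation}\label{barrier}
 r^\nu v_i\leq\epsilon\big((R\la_i/r)^{\nu/2}+(r/d_i)^{\nu/2}\big).
\end{equation}
Put $w_i(r)=r^\nu\min_{\partial B_r}v_i$. Comparison with the Green function outside $B_r$ gives
\begin{equation}\label{mono}
 r^\nu w_i(r)\leq Cs^\nu w_i(s)\qquad(r\leq s\leq d_0).
\end{equation}
Let $s_i$ minimize $w_i$ on $[2R\la_i,d_i/2]$, and put $\varpi_i=w_i(s_i)$. Then $\varpi_i\to0$ and $s_i/\la_i\to\infty$. By \eqref{mono} with $r=\la_i$, we have $\la_i^\nu\leq Cs_i^\nu\varpi_i$.

\emph{Step 2: the limit.} Consider $u_i=s_i^\nu v_i/\varpi_i$ on $(M,s_i^{-2}g)$. These spaces converge to $\R^m$ if $s_i\to0$, and to a rescaling of $M$ otherwise. The $u_i$ are positive supersolutions with minimum $1$ on the unit sphere. So they converge in $L^1_{\rm loc}$ to a supersolution $u$, and the measures $\mu_i=Lu_i$ converge weakly to $Lu$. On $\{0<r<2\}$ the convergence is locally $C^1$, and $Lu=0$ there. Hence $u=\alpha\Gamma+u'$, where $\Gamma=r^{2-m}+A+O(r)$ is the Green function and $u'\geq0$ is a supersolution, smooth near the pole. On $\R^m$ we have $A=0$, and on $M$ we have $A>0$. The choice of $s_i$ gives $r^\nu u\geq1$ for $r\leq1$, so $\alpha>0$.

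\emph{Step 3: the constant term vanishes.} Apply \eqref{poho} with $X=\chi(r/t)\,r\nabla r$, where $t=\theta s_i$, $\theta$ is small, and $\chi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. In the flat case the integrand vanishes on $B_t$. If $m=3$, then $S=O(r^2)$ and $\Theta=O(1)$ on $B_t$. By \eqref{ptw}, \eqref{grad} and \eqref{mono}, the integral over $B_t$ is bounded by
\[
 C\la_i^2+C\int_{2R\la_i}^tw_i(r)^2\,r\,dr\leq C(\la_i+t)s_i\varpi_i^2 .
\]
On $B_{2t}\setminus B_t$ the spinor term is $O(\varpi_i^{2+a})$. After division by $\varpi_i^2$, the scalar terms there converge to the corresponding integral for $u$. In the Euclidean metric, the part quadratic in $r^{2-m}$ integrates to zero. The cross term with the constant $A'=\alpha A+u'(0)$ equals $-\nu\alpha A'\int r^{2-m}\Delta f=\nu(m-2)\omega_{m-1}\alpha A'$. All other terms are $O(\theta)$.

Letting $i\to\infty$ and then $\theta\to0$ gives $A'=0$. So the limit space is $\R^m$ and $u'\equiv0$. Since $r^\nu u$ is then strictly decreasing, the choice of $s_i$ forces $d_i/s_i\to2$. In particular $d_i\to0$, and there are points $y_i$ with $r(y_i)=d_i$ and $d_i^\nu v_i(y_i)=\epsilon$.

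\emph{Step 4: the contradiction.} We have $\mu_i=(s_i^\nu\varpi_i)^{-1}L_gv_i\,d\mathrm{vol}_g$. For $R'>2R$, estimates \eqref{ptw}, \eqref{mono} and \eqref{barrier} give
\[
 \mu_i(B_{\theta s_i})\leq\frac{C(R')\la_i^\nu}{s_i^\nu\varpi_i}+C\int_{R'\la_i}^{\theta s_i}w_i^{2a}\,\frac{dr}r
 \leq\frac{C(R')\la_i^\nu}{s_i^\nu\varpi_i}+C\Big(\frac R{R'}+\theta\Big).
\]
The limit measure has an atom at the pole. Taking $R'$ large and $\theta$ small, we conclude that $s_i^\nu\varpi_i\leq C\la_i^\nu$. Together with $v_i\leq C\la_i^{-\nu}$, this gives $v_iL_gv_i\,d\mathrm{vol}_g\leq C\mu_i$.

Put $V_i=\varpi_iu_i$. Since $u'\equiv0$, we have $\int V_iLV_i\to0$ on compact subsets of $\R^m\setminus\{0\}$. The $V_i$ are bounded in $L^{2^*}$ and tend to zero in $L^1_{\rm loc}$, hence in $L^2_{\rm loc}$. Testing with a cutoff shows that $V_i\to0$ in $H^1_{\rm loc}(\R^m\setminus\{0\})$. By \eqref{epsreg}, the convergence is locally uniform. This contradicts $V_i(y_i)\to2^{-\nu}\epsilon$.
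\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} I.~Agricola and Th.~Friedrich, \emph{3-Sasakian manifolds in dimension seven, their spinors and $G_2$-structures}, J. Geom. Phys. 60 (2010), 326--332.
\bibitem{AH} B.~Ammann and E.~Humbert, \emph{Positive mass theorem for the Yamabe problem on spin manifolds}, Geom. Funct. Anal. 15 (2005), 567--576.
\bibitem{BM01} M.~Berti and A.~Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}, J. Funct. Anal. 180 (2001), 210--241.
\bibitem{BoM} W.~Borrelli and A.~Maalaoui, \emph{Some properties of Dirac-Einstein bubbles}, J. Geom. Anal. 31 (2021), 5766--5782.
\bibitem{BG} J.-P.~Bourguignon and P.~Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.
\bibitem{Br} S.~Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. 21 (2008), 951--979.
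\bibitem{BrM} S.~Brendle and F.~C.~Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. 81 (2009), 225--250.
\bibitem{GMM} C.~Guidi, A.~Maalaoui and V.~Martino, \emph{Existence results for the conformal Dirac-Einstein system}, arXiv:2001.07412.
\bibitem{ISX} T.~Isobe, Y.~Sire and T.~Xu, \emph{Non-compactness results for the spinorial Yamabe-type problems with non-smooth geometric data}, J. Funct. Anal. 287 (2024).
\bibitem{KMS} M.~Khuri, F.~C.~Marques and R.~Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. 81 (2009), 143--196.
\bibitem{LP} J.~M.~Lee and T.~H.~Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.
\bibitem{LT} T.~Li and Z.~Tang, \emph{Blow-up analysis and compactness for critical Dirac equations on $\mathbb S^n$}, arXiv:2610.33507.
\bibitem{LZ} Y.~Y.~Li and M.~Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999), 1--50.
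\bibitem{MM19} A.~Maalaoui and V.~Martino, \emph{Characterization of the Palais-Smale sequences for the conformal Dirac-Einstein problem and applications}, J. Differential Equations 266 (2019), 2493--2541.
\bibitem{MM26} A.~Maalaoui and V.~Martino, \emph{A conformally invariant Dirac-type equation on compact spin manifolds: the effect of the geometry}, arXiv:2604.08738.
\bibitem{MS} A.~Moroianu and U.~Semmelmann, \emph{Generalized Killing spinors on spheres}, Ann. Global Anal. Geom. 46 (2014), 129--143.
\bibitem{PR} B.~Premoselli and F.~Robert, \emph{One-bubble nodal blow-up for asymptotically critical stationary Schr\"odinger-type equations}, arXiv:2404.16384.
\bibitem{Sch} R.~Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.
\bibitem{WX} J.~Wei and T.~Xu, \emph{Noncompactness and a sharp dimension threshold for the spinorial Yamabe equation}, arXiv:2611.38828.
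\bibitem{XXY} K.~Xu, T.~Xu and M.~Yang, \emph{Coupling perturbations of the conformal Einstein-Dirac system on round spheres}, arXiv:2610.32172.
\end{thebibliography}

\end{document}
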